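\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{{\mathscr C}}
\def\CD{{\mathscr D}}
\newcommand{\ox}{\otimes}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{Traced monads without their algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monad on a traced symmetric monoidal category is called traced when its
Eilenberg-Moore category inherits the tensor product, symmetry and trace. Hasegawa
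and Lemay record the long-standing question of whether this can be expressed without
reference to algebras, as the lifting of tensor products and duals can, and they
answer it for Hopf monads.

We show that the general answer is negative in the following precise sense. No
collection of additional structure morphisms and equations characterises traced
monads. This remains so if one may also demand that diagrams of structural morphisms
be limits or colimits, and that traces over free algebras lift. Structure and
equations are insufficient even on compact closed categories.

We obtain characterisations, with no Hopf hypothesis, for two standard kinds of
trace. For least fixed points and locally continuous monads, one equation suffices.
On a Tannakian category, a right exact symmetric bimonad is traced if and only if its
multiplication is the coequalizer of certain pairs built from determinants of its
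fusion operators.
\end{abstract}

\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification:} 18C15; 18M10; 18M25; 16T10}\\
{\small\emph{Key words and phrases:} traced monad; Hopf monad; fusion operator;
Tannakian category; least fixed point.}

\tableofcontents

\section*{Introduction}

Whether a structure on a category $\CC$ passes to the category $\CC^T$ of algebras for
a monad can often be read from the monad alone. Liftings of a tensor product
correspond to opmonoidal structures on $T$; see Moerdijk \cite{Moerdijk} and
McCrudden \cite{McCrudden}. Duals and internal homs then lift exactly when the fusion
operators of $T$ have inverses, that is, when $T$ is a Hopf monad \cite{BV,BLV}. In
each case the answer is a list of families of morphisms in $\CC$ and of equations
between them.

The traces of Joyal, Street and Verity \cite{JSV} include both the partial traces of
linear algebra and the fixed point operators of domain theory. A symmetric opmonoidal
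monad which lifts a trace is called a \emph{traced monad}. Hasegawa and Lemay
\cite{HL} describe it as a long-standing question whether traced monads can be
characterised without mention of their algebras, as is done for tensor products. They
prove that a symmetric \emph{Hopf} monad is traced if and only if it satisfies an
equation which they call trace-coherence. They also show that neither of the
properties ``traced'' and ``Hopf'' implies the other, and they leave the general case
open.

Since the definition of a traced monad can always be unwound, the question needs a
precise form. We use the form suggested by the known lifting theorems, and enlarge it.
A \emph{specification} (Definition~\ref{def:spec}) may ask for any number of new
families of morphisms. It may impose any positive sentences on them, in particular
any equations. It may also require diagrams of structural morphisms to be limits or
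colimits, so that it can say, for instance, that the fusion operators are monic or
epic. Finally, it may require traces over free algebras to lift.

Our first aim is Theorem~\ref{thm:nospec}: no specification characterises traced
monads. After fixing notation in Section~\ref{sec:prelim}, we show in
Section~\ref{sec:lfp} that one equation decides the matter when the trace is given by
least fixed points. In Section~\ref{sec:spec} we pass from such a category to a
quotient which no specification can rule out, but on which the monad is no longer
traced. The quotient comes from a four-element algebra of Conway \cite{Conway}; see
also Pratt \cite{Pratt}. That the implications satisfied by iteration need not survive
quotients is well known in that subject \cite{Esik,BE}. What we add is a monad whose
non-free algebras detect this, while its free algebras and structural diagrams do not.

On a compact closed category the trace is determined by the duals, so one might
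still expect an equational answer there. Our second aim, reached in
Section~\ref{sec:graded}, is to show that there is none. We construct a traced monad
on graded free abelian groups of finite rank whose reduction modulo $2$ is not traced.

Our third aim is to find the condition which does govern traces in linear algebra.
Theorem~\ref{thm:tannakian} characterises the right exact traced monads on any
Tannakian category by a coequalizer built from the determinants of the fusion
operators. Section~\ref{sec:hopf} compares this with Hopfness. It suffices for the
fusion operators to be epimorphisms, although this is not necessary. On
finite-dimensional vector spaces, the linear traced monads are exactly the linear
symmetric Hopf monads.

\section{Traced monads and fusion operators}\label{sec:prelim}

We suppress associativity and unit constraints. A trace on a symmetric monoidal
category $\CC$ assigns to each $f : A\ox X\to B\ox X$ a morphism $\Tr^X(f) : A\to B$,
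subject to the axioms of \cite{JSV}. Two of these will be used by name:
\begin{align*}
\Tr^{X\ox Y}(f)&=\Tr^X(\Tr^Y(f)) &&\text{(vanishing)},\\
\Tr^X(f(1\ox i))&=\Tr^Y((1\ox i)f) &&\text{(sliding)},
\end{align*}
where in the second line $i : X\to Y$ and $f : A\ox Y\to B\ox X$. A compact closed
category has a canonical trace, and symmetric strong monoidal functors between compact
closed categories preserve it.

A \emph{symmetric bimonad} on $\CC$ is a monad $(T,\mu,\eta)$ with a compatible
symmetric opmonoidal structure $m_{A,B} : T(A\ox B)\to TA\ox TB$, $m_0 : TI\to I$. The
tensor product of algebras $(A,a)$ and $(B,b)$ is $A\ox B$ with action
$(a\ox b)m_{A,B}$. This makes $\CC^T$ symmetric monoidal, and the forgetful functor
$U : \CC^T\to\CC$ preserves the structure strictly \cite{Moerdijk}. If the tensor
product of $\CC$ is the cartesian product, each monad is a symmetric bimonad in exactly
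one way.

\begin{definition}
Let $T$ be a symmetric bimonad on a traced category. Call an algebra $X$
\emph{traceable} when, for all algebras $A$ and $B$, the trace of each algebra morphism
$A\ox X\to B\ox X$ is an algebra morphism $A\to B$. Following \cite{HL}, call $T$
\emph{traced} when all its algebras are traceable.
\end{definition}

\begin{remark}\label{rem:closure}
By vanishing, a tensor product of traceable algebras is traceable. So is a retract of
one in $\CC^T$: if $i : X\to Y$ and $ri=1_X$, then sliding gives
$\Tr^X(f)=\Tr^Y((1\ox i)f(1\ox r))$.
\end{remark}

For an object $A$ of $\CC$ and an algebra $(Y,y)$, put
\[
h_{A,Y}=(1\ox y)\,m_{A,Y} : T(A\ox Y)\longrightarrow TA\ox Y \ .
\]
The \emph{fusion operators} are the morphisms $h_{A,TX}=(1\ox\mu_X)m_{A,TX}$, and $T$
is \emph{Hopf} when they are invertible \cite{BLV}. The following facts are immediate
from the bimonad axioms.
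\begin{itemize}
\item[(h1)] $h_{A,Y}$ is natural in $A\in\CC$ and $Y\in\CC^T$. It is the unique algebra
morphism with $h_{A,Y}\,\eta_{A\ox Y}=\eta_A\ox 1$.
\item[(h2)] $h_{A,Y\ox Z}=(h_{A,Y}\ox 1)\,h_{A\ox Y,Z}$.
\item[(h3)] If $(A,a)$ is an algebra, the action on $A\ox Y$ is $(a\ox 1)h_{A,Y}$.
\end{itemize}

\section{Least fixed points}\label{sec:lfp}

In this section $\CC$ has finite products, and each hom is an ordered set with a least
element $\bot$ and with joins of increasing sequences. Composition and pairing are
assumed to preserve such joins in each variable, and $\bot f=\bot$ for all $f$. Then
$\CC$ is traced for its cartesian product \cite{Hasegawa}. The trace of
$f=\langle f_B,f_X\rangle : A\times X\to B\times X$ is
\begin{equation}\label{eq:lfp}
\Tr^X(f)=f_B\,\Big\langle 1_A,\bigvee_n g_n\Big\rangle \ ,\qquad
g_0=\bot \ ,\quad g_{n+1}=f_X\langle 1_A,g_n\rangle \ .
\end{equation}
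A monad is \emph{locally continuous} when its effect on homs preserves joins of
increasing sequences.

\begin{proposition}\label{prop:lfp}
A locally continuous monad $T$ on $\CC$ is traced if and only if, for each object $X$,
the composite $T1\xrightarrow{T\bot}T^2X\xrightarrow{\mu_X}TX$ is $\bot$.
\end{proposition}
\begin{proof}
The equation says that $\bot : 1\to TX$ is an algebra morphism. It is necessary, since
this morphism is the trace of the diagonal of $TX$.

Assume the equation, and let $(X,x)$ be an algebra. We have
$x\bot\le x\eta_X\bot=\bot$, so for any algebra $A$ the morphism $\bot : A\to X$ is the
composite $A\to 1\xrightarrow{\bot}TX\xrightarrow{x}X$ of algebra morphisms. If $f$ is
an algebra morphism then, by induction, so is each $g_n$ in \eqref{eq:lfp}. So is their
join, by continuity of $T$ and of composition. Hence so is $\Tr^X(f)$.
\end{proof}

\begin{example}\label{ex:matrices}
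For a semiring $S$, let $\Mat(S)$ be the category whose objects are the natural numbers
and whose morphisms are matrices over $S$. We take the biproduct $\oplus$ as its tensor
product. Define a monad by $TX=X\oplus X$, $Tf=f\oplus f$, and
\[
\eta=\begin{bmatrix}1\\0\end{bmatrix} \ ,\qquad
\mu=\begin{bmatrix}1&0&0&0\\0&1&1&0\end{bmatrix} \ .
\]
An action on $X$ is a matrix $\begin{bmatrix}1&d\end{bmatrix}$ with $d^2=0$, and the
algebra morphisms are the matrices commuting with $d$. They are closed under sums. The
free algebra $TX$ has $d=\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$.

Let $K$ be the semiring of subsets of $\mathbb{N}$. Its sum is union and its product is
$ab=\{i+j : i\in a,\ j\in b\}$, so its zero is $\emptyset$ and its unit is $\{0\}$.
Ordered by inclusion, $\Mat(K)$ satisfies the hypotheses of this section. Writing
$p^*=\bigvee_{n\ge 0}p^n$ for a square matrix $p$, formula \eqref{eq:lfp} becomes
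\begin{equation}\label{eq:star}
\Tr^X\begin{bmatrix}f_{11}&f_{12}\\ f_{21}&f_{22}\end{bmatrix}
= f_{11}+f_{12}\,f_{22}^{\,*}\,f_{21} \ .
\end{equation}
The monad $T$ is locally continuous and preserves zero morphisms. It is therefore
traced on $\Mat(K)$, by Proposition~\ref{prop:lfp}.
\end{example}

\section{Specifications and quotients}\label{sec:spec}

We consider pairs $(\CC,T)$ consisting of a traced symmetric monoidal category and a
symmetric bimonad. An \emph{object term} is built from object variables and $I$ using
$\ox$ and $T$. A \emph{structural term} is a well-typed expression built from
identities, the constraints of $\CC$ and their inverses, and components of $\eta$,
$\mu$, $m$, $m_0$, using composition, $\ox$, $T$ and $\Tr$.

\begin{definition}\label{def:spec}
A \emph{specification} consists of a set of new symbols and a set of axioms. Each
symbol stands for a family of morphisms $F(X_1,\dots,X_n)\to G(X_1,\dots,X_n)$, indexed
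by objects, where $F$ and $G$ are object terms. Each axiom is of one of the following
kinds.
\begin{itemize}
\item[(S1)] A \emph{positive sentence}. This is formed from equations by conjunction,
disjunction, and universal and existential quantification over objects and morphisms.
The terms in the equations are built like structural terms, but may also contain
morphism variables and the new symbols.
\item[(S2)] The assertion that a given diagram of structural terms is a limit cone, or
a colimit cocone, for all values of the object variables.
\item[(S3)] The assertion that all free algebras are traceable.
\end{itemize}
The pair $(\CC,T)$ \emph{meets} the specification when the new symbols can be
interpreted in $\CC$ so that the axioms hold. A specification is \emph{positive} when
all its axioms are of kind (S1).
\end{definition}

\begin{example}
Naturality of a new family is an equation with morphism variables. Hopf monads are
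described by a positive specification, with one symbol for the inverse of the fusion
operator. So are the trace-coherent Hopf monads of \cite{HL}. That the fusion operators
are epimorphisms is an axiom of kind (S2), since it says that certain squares are
pushouts.
\end{example}

A \emph{quotient} $Q : (\CC,T)\to(\bar{\CC},\bar{T})$ is a full functor which is the
identity on objects and strictly preserves the symmetric monoidal structure, the trace
and the bimonad. The next lemma is the easy half of Lyndon's preservation theorem
\cite{Lyndon}.

\begin{lemma}\label{lem:positive}
If $(\CC,T)$ meets a positive specification then so does each of its quotients.
\end{lemma}
\begin{proof}
Interpret the new symbols in $\bar{\CC}$ by applying $Q$. We claim that a positive
formula which holds for some values of its free variables holds for their images
under $Q$. This is so for equations because $Q$ commutes with the formation of terms.
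The claim evidently passes through conjunction, disjunction and existential
quantification. It passes through universal quantification because $Q$ is the identity
on objects and surjective on homs.
\end{proof}

We now form a quotient of Example~\ref{ex:matrices}. Partition $K$ into four classes:
$0$ contains only $\emptyset$; $1$ contains only $\{0\}$; $\phi$ contains the remaining
finite sets; and $\infty$ contains the infinite sets. Sum, product and star respect
this partition. On the set $\bar{K}$ of classes, the sum is the maximum for the order
$0<1<\phi<\infty$, the product of two non-zero classes is also their maximum, and
\[
0^*=1^*=1 \ ,\qquad \phi^*=\infty^*=\infty \ .
\]
This is the algebra of Conway mentioned in the Introduction.

By vanishing, every trace in $\Mat(K)$ is an iterate of traces over the object $1$, and
those are computed by \eqref{eq:star} from sums, products and stars of scalars. So the
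trace descends along the full functor $Q : \Mat(K)\to\Mat(\bar{K})$. The trace axioms
are equations, and so they descend too. In particular the star of a square matrix,
\begin{equation}\label{eq:startrace}
p^*=\Tr^X\begin{bmatrix}0&1\\1&p\end{bmatrix} \ ,
\end{equation}
is defined over $\bar{K}$ and preserved by $Q$, and \eqref{eq:star} remains valid. Thus
$Q$ is a quotient, where both categories carry the monad $T$ of
Example~\ref{ex:matrices}.

\begin{lemma}\label{lem:conway}
On $\Mat(\bar{K})$, the free $T$-algebras are traceable but $T$ is not traced.
\end{lemma}
\begin{proof}
A block matrix between direct sums of algebras is an algebra morphism if and only if
its blocks are. By \eqref{eq:star} and \eqref{eq:startrace}, an algebra is therefore
traceable if and only if its algebra endomorphisms are closed under star.

The algebra endomorphisms of a free algebra are the matrices
$\left[\begin{smallmatrix}p&0\\r&p\end{smallmatrix}\right]$, over any semiring. Such a
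matrix over $\bar{K}$ lifts to one of the same form over $K$. The star of the lift is
an algebra morphism by Example~\ref{ex:matrices}, and so is its image under $Q$. This
proves the first assertion.

For the second, take
\[
d=\begin{bmatrix}0&\phi\\0&0\end{bmatrix} \ ,\qquad
p=\begin{bmatrix}\phi&0\\0&1\end{bmatrix} \ ,\qquad\text{so that}\qquad
p^*=\begin{bmatrix}\infty&0\\0&1\end{bmatrix} \ .
\]
Then $d^2=0$, and $pd=d=dp$ because $\phi\phi=\phi$. However, the upper right entry of
$p^*d$ is $\infty$ and that of $dp^*$ is $\phi$.
\end{proof}

Both $K$ and $\bar{K}$ contain the Boolean semiring $\mathbb{B}=\{0,1\}$, which is
closed under star. A structural term therefore has the same value in $\Mat(K)$ and in
$\Mat(\bar{K})$, and this value lies in $\Mat(\mathbb{B})$.

\begin{lemma}\label{lem:exact}
A cocone in $\Mat(\mathbb{B})$ is a colimit in $\Mat(K)$ if and only if it is a colimit
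in $\Mat(\bar{K})$. The same holds for cones and limits.
\end{lemma}
\begin{proof}
For a join semilattice $W$ with zero, Boolean matrices act on rows of elements of $W$.
This gives a functor $\Mat(\mathbb{B})^{\mathrm{op}}\to\mathrm{Set}$, $n\mapsto W^n$,
depending functorially on $W$. Call $W$ \emph{good} when this functor takes the given
cocone to a limit cone. Products and retracts of limit cones are limit cones, so
products and retracts of good semilattices are good.

For $S=K$ or $S=\bar{K}$, the functor belonging to $W=S^r$ is the restriction of
$\Mat(S)(-,r)$. Hence the cocone is a colimit in $\Mat(S)$ if and only if $S$ is good.
As semilattices, $\mathbb{B}$ is a retract of both $K$ and $\bar{K}$, and
$K=\mathbb{B}^{\mathbb{N}}$. The four-element chain $\bar{K}\cong\{0,1,2,3\}$ is a
retract of $\mathbb{B}^3$, by way of $i\mapsto\{1,\dots,i\}$ and
$a\mapsto\max(a\cup\{0\})$. So each of $K$ and $\bar{K}$ is good exactly when
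$\mathbb{B}$ is. For limits, transpose the matrices.
\end{proof}

\begin{theorem}\label{thm:nospec}
Every specification which is met by all traced monads is also met by a symmetric
bimonad which is not traced. This holds even if attention is restricted to additive
monads on categories whose tensor product is a biproduct.
\end{theorem}
\begin{proof}
The specification is met by $(\Mat(K),T)$, by Example~\ref{ex:matrices}. Consider the
quotient $(\Mat(\bar{K}),T)$. By Lemma~\ref{lem:positive}, the new symbols can be
interpreted there so that the axioms of kind (S1) hold. The axioms of kind (S2) hold by
Lemma~\ref{lem:exact}. By Lemma~\ref{lem:conway}, (S3) holds and the monad is not
traced.
\end{proof}

\begin{remark}
The opmonoidal structure in this example is unique, so nothing is gained by allowing
the specification to choose it. On the other hand, the theorem does not cover axioms
which are arbitrary implications between equations. No theorem of this kind could,
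since the definition of a traced monad is such an axiom.
\end{remark}

\section{Graded bialgebras and reduction modulo two}\label{sec:graded}

For compact closed categories, we allow duals in object terms, and evaluations and
coevaluations in structural terms. Quotients are required to preserve these, and
Lemma~\ref{lem:positive} holds with the same proof.

Let $k$ be $\mathbb{Z}$ or a field. Write $\Gr(k)$ for the compact closed category of
$\mathbb{Z}$-graded free $k$-modules of finite total rank, with degree-preserving maps
and with no signs in the symmetry. Let $B=\bigoplus_{n\ge 0}B_n$ be a commutative
bialgebra which is graded as an algebra, and in which each $B_n$ is a subcoalgebra that
is free of finite rank. Put $B_n=0$ for $n<0$. The dual algebras $B_n^{\vee}$ define a
monad $T_B$ on $\Gr(k)$ by
\[
(T_BX)_n=B_n^{\vee}\ox X_n \ .
\]
A $T_B$-algebra is an object $X$ with a $B_n$-comodule structure on each $X_n$; in
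particular it vanishes in negative degrees. The tensor product of $B$-comodules lifts
that of $\Gr(k)$, so $T_B$ is a symmetric bimonad. Its opmonoidal structure is dual to
the multiplications $B_i\ox B_j\to B_{i+j}$ and the unit $k\to B_0$.

\begin{lemma}\label{lem:hopfimage}
Let $k'$ be a field containing $k$, let $H$ be a commutative Hopf algebra over $k'$, and
let $k'\ox B\to H$ be a bialgebra morphism. Suppose that a morphism of $\Gr(k)$ between
$T_B$-algebras is $B$-colinear whenever its extension to $k'$ is $H$-colinear. Then
$T_B$ is traced.
\end{lemma}
\begin{proof}
Finite-dimensional $H$-comodules form a compact closed category whose forgetful functor
is symmetric strong monoidal. So partial traces of $H$-colinear maps are $H$-colinear.
Partial traces commute with extension of scalars, and the result follows.
\end{proof}

\begin{theorem}\label{thm:compact}
There is a traced monad on $\Gr(\mathbb{Z})$ whose reduction modulo $2$ is not traced.
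Consequently no positive specification characterises the traced monads on compact
closed categories.
\end{theorem}
\begin{proof}
Let $H=\mathbb{Q}[z,z^{-1},x]$, with $z$ grouplike and $x$ primitive. Let $B$ be the
subring generated by
\[
z \ ,\qquad y=2xz \ ,\qquad w=xz^2 \ ,
\]
graded by the degree in $z$. Each $B_n$ is finitely generated and torsion-free, hence
free. Since
\[
\Delta z=z\ox z \ ,\qquad \Delta y=y\ox z+z\ox y \ ,\qquad
\Delta w=w\ox z^2+z^2\ox w \ ,
\]
$B$ is a bialgebra of the kind described above. For a free abelian group $Y$, the map
$Y\ox B\to Y\ox H$ is injective. So Lemma~\ref{lem:hopfimage} applies and $T_B$ is
traced.

Put $\bar{B}=B/2B$. After choosing bases, we may regard the morphisms of
$\Gr(\mathbb{Z})$ and $\Gr(\mathbb{F}_2)$ as families of matrices. Reduction modulo $2$
is then a quotient $(\Gr(\mathbb{Z}),T_B)\to(\Gr(\mathbb{F}_2),T_{\bar{B}})$.

In $\bar{B}$ we have $y\neq 0$, because $z$ and $y$ form a basis of $B_1$. We also have
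$yz=2w=0$. Consider $\bar{B}$-comodules $L$ and $V$, concentrated in degree $1$, with
bases $\{l\}$ and $\{v_0,v_1\}$ and coactions
\[
l\mapsto l\ox z \ ,\qquad v_0\mapsto v_0\ox z \ ,\qquad
v_1\mapsto v_1\ox z+v_0\ox y \ .
\]
The linear map $g : L\to V$ with $g(l)=v_1$ is not colinear, as $y\ne 0$. The map
$g\ox 1 : L\ox L\to V\ox L$ is colinear, as $yz=0$. Since $\Tr^L(g\ox 1)=g$, the monad
$T_{\bar{B}}$ is not traced. The last assertion follows from
Lemma~\ref{lem:positive}.
\end{proof}

\section{Determinants of fusion operators}\label{sec:det}

Now let $\CC$ be a Tannakian category \cite{Deligne}. We use only that $\CC$ is abelian
and compact closed, and has a faithful exact symmetric strong monoidal functor $\omega$
to the finite-dimensional vector spaces over some field, of any characteristic. The
finite-dimensional representations of an affine group scheme over a field $k$ are an
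example; this includes $\Gr(k)$.

Let $T$ be a symmetric bimonad on $\CC$ which is additive and right exact. Then $\CC^T$
is abelian and $U$ is faithful and exact. In particular $U$ preserves and reflects
coequalizers.

For $X$ in $\CC$ or in $\CC^T$, let $\Lambda^rX$ be the image of the antisymmetriser
$\sum_{\pi}\mathrm{sgn}(\pi)\pi$ on $X^{\ox r}$. This construction is preserved by $U$,
and $\omega$ takes it to the usual exterior power. The \emph{rank} of $X$ is the
dimension $n$ of its underlying vector space, and we put $\det X=\Lambda^nX$. An object
$L$ of rank one in $\CC$ is invertible, and $\Tr^L(g\ox 1_L)=g$ for every $g$. Both
facts may be checked after applying $\omega$.

\begin{lemma}\label{lem:det}
\begin{itemize}
\item[(a)] If $A$, $B$, $X$ are algebras and $f : A\ox X\to B\ox X$ is an algebra
morphism, then $\Tr^X(f)\ox 1_{\det X}$ is an algebra morphism.
\item[(b)] If $0\to N\to P\to X\to 0$ is exact in $\CC^T$, then
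$\det P\cong\det X\ox\det N$ in $\CC^T$.
\end{itemize}
\end{lemma}
\begin{proof}
The functor $\omega U$ is faithful and exact, so it reflects inclusions between
subobjects of an algebra.

(a) Let $n$ be the rank of $X$. If $n=0$ the trace is zero, so suppose $n\ge 1$. As
subobjects of $X^{\ox n}$ we have $\det X\subseteq X\ox\Lambda^{n-1}X$. Also, the
kernel of $X^{\ox n}\to X\ox\Lambda^{n-1}X$ is contained in that of
$X^{\ox n}\to\det X$. We obtain algebra morphisms
\[
c : \det X\to X\ox\Lambda^{n-1}X \ ,\qquad e : X\ox\Lambda^{n-1}X\to\det X \ .
\]
On underlying vector spaces $e$ is the wedge product and, for a basis $x_1,\dots,x_n$,
\begin{equation}\label{eq:c}
c(x_1\wedge\dots\wedge x_n)=\sum_{i}(-1)^{i-1}\,
x_i\ox(x_1\wedge\dots\widehat{x_i}\dots\wedge x_n) \ .
\end{equation}
Write $f(a\ox x_i)=\sum_j f_{ji}(a)\ox x_j$. The algebra morphism
$(1\ox e)(f\ox 1)(1\ox c)$ takes $a\ox(x_1\wedge\dots\wedge x_n)$ to
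$\sum_i f_{ii}(a)\ox(x_1\wedge\dots\wedge x_n)$. Since $\omega$ is faithful and
preserves traces, this morphism is $\Tr^X(f)\ox 1$.

(b) Let $n$ and $r$ be the ranks of $X$ and $N$. Both sides are quotient algebras of
$P^{\ox n}\ox N^{\ox r}$, and the two kernels agree after applying $\omega U$.
\end{proof}

Let $X$ be any object of $\CC$, let $n$ be the rank of $TX$, and put $D_X=\det(TX)$.
Composing $n$ fusion operators gives a morphism
\[
T(A\ox(TX)^{\ox n})\longrightarrow TA\ox(TX)^{\ox n} \ .
\]
By (h1) and (h2), it descends along the epimorphism $(TX)^{\ox n}\to D_X$ to
\begin{equation}\label{eq:detfusion}
h_{A,D_X} : T(A\ox D_X)\longrightarrow TA\ox D_X \ .
\end{equation}
As $T$ preserves epimorphisms, \eqref{eq:detfusion} is determined by the fusion
operators alone; we call it their \emph{determinant}. Put
$S_XA=T(A\ox D_X)\ox D_X^{\vee}$, where $D_X^{\vee}$ is the dual of $D_X$. Tensoring
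\eqref{eq:detfusion} with $D_X^{\vee}$ and evaluating, we obtain a natural
transformation
\[
\delta^X : S_X\Longrightarrow T \ .
\]

\begin{theorem}\label{thm:tannakian}
An additive right exact symmetric bimonad $T$ on a Tannakian category is traced if and
only if, for all objects $A$ and $X$, the diagram
\begin{equation}\label{eq:fork}
\xymatrix@C=3.5em{
TS_XTA \ar@<.7ex>[rr]^-{\mu_{TA}\,\circ\,T\delta^X_{TA}}
\ar@<-.7ex>[rr]_-{T\mu_A\,\circ\,T\delta^X_{TA}} && T^2A \ar[r]^-{\mu_A} & TA}
\end{equation}
is a coequalizer.
\end{theorem}
\begin{proof}
Call an algebra $L$ of rank one \emph{cancellable} when a morphism $g$ of $\CC$ between
algebras is an algebra morphism as soon as $g\ox 1_L$ is one.

We first show that $T$ is traced if and only if every $D_X$ is cancellable. If $T$ is
traced then every algebra $L$ of rank one is cancellable, because $\Tr^L(g\ox 1_L)=g$.
Conversely, suppose every $D_X$ is cancellable. Let $(X,x)$ be an algebra and let $g$ be
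the trace of an algebra morphism $A\ox X\to B\ox X$. By Lemma~\ref{lem:det}(a),
$g\ox 1_{\det X}$ is an algebra morphism. So then is $g\ox 1_{\det X}\ox 1_{\det N}$,
where $N$ is the kernel of the epimorphism of algebras $x : TX\to X$. By
Lemma~\ref{lem:det}(b), $g\ox 1_{D_X}$ is an algebra morphism, and hence $g$ is.

Now fix $X$, and abbreviate $D_X$, $S_X$, $\delta^X$ to $D$, $S$, $\delta$. It remains
to show that $D$ is cancellable if and only if \eqref{eq:fork} is a coequalizer for all
$A$. Let $(P,p)$ and $(B,b)$ be algebras and let $g : P\to B$ be a morphism of $\CC$. By
(h3) and naturality, $g\ox 1_D$ is an algebra morphism if and only if
$(gp\ox 1)h_{P,D}=(b\,Tg\ox 1)h_{P,D}$. Since $D$ is invertible in $\CC$, this amounts
to
\begin{equation}\label{eq:twisted}
g\,p\,\delta_P=b\,Tg\,\delta_P \ .
\end{equation}

Take $(P,p)=(TA,\mu_A)$. All three arrows of \eqref{eq:fork} are morphisms of free
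algebras, and the two composites agree. Each algebra morphism $T^2A\to B$ has the form
$b\,Tg$ for a unique $g : TA\to B$. Composing the parallel pair of \eqref{eq:fork} with
$\eta_{STA}$ gives $\delta_{TA}$ and $\eta_{TA}\mu_A\delta_{TA}$. So $b\,Tg$ coequalizes
that pair if and only if \eqref{eq:twisted} holds. On the other hand, if
$b\,Tg=g'\mu_A$ then composing with $\eta_{TA}$ shows $g'=g$. So $b\,Tg$ factors through
$\mu_A$ in $\CC^T$ if and only if $g$ is an algebra morphism, and the factorisation is
then unique. Thus \eqref{eq:fork} is a coequalizer in $\CC^T$, equivalently in $\CC$, if
and only if $D$ can be cancelled for all $g$ with domain $TA$.

Finally, free domains suffice. Let $(A,a)$ be any algebra, and let $g : A\to B$ be such
that $g\ox 1_D$ is an algebra morphism. Then so is $ga\ox 1_D$. If this makes
$ga : TA\to B$ an algebra morphism, then $ga\mu_A=b\,T(ga)$, and composing with
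$T\eta_A$ gives $ga=b\,Tg$.
\end{proof}

\begin{remark}
Condition \eqref{eq:fork} can be read as $T\ox_{S_X}T\cong T$. It is the analogue for
monads of the criterion $R\ox_SR\cong R$ for a ring morphism $S\to R$ to be an
epimorphism; see Silver \cite{Silver}. The proof depends on determinants, and we do not
know whether a similar exactness condition works on all compact closed categories.
\end{remark}

In contrast with Lemma~\ref{lem:conway}, we have the following.

\begin{corollary}
In the situation of Theorem~\ref{thm:tannakian}, suppose the characteristic is zero.
Then $T$ is traced if and only if its free algebras are traceable.
\end{corollary}
\begin{proof}
The algebra $D_X$ is a retract of a tensor power of $TX$. If $TX$ is traceable then so
is $D_X$, by Remark~\ref{rem:closure}, and hence $D_X$ is cancellable.
\end{proof}

\section{Comparison with Hopfness}\label{sec:hopf}

We keep the hypotheses of Section~\ref{sec:det}. It is known that $T$ is traced if its
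fusion operators are invertible \cite{HL}. Less is needed.

\begin{corollary}\label{cor:epi}
If the fusion operators of $T$ are epimorphisms then $T$ is traced.
\end{corollary}
\begin{proof}
Tensoring preserves epimorphisms, so the composite of $n$ fusion operators is an
epimorphism. Hence so are \eqref{eq:detfusion}, $\delta^X_{TA}$ and $T\delta^X_{TA}$.
The parallel pair in \eqref{eq:fork} therefore has the same coequalizer as $\mu_{TA}$
and $T\mu_A$, namely $\mu_A$.
\end{proof}

The next two examples show that the conditions ``Hopf'', ``epic fusion operators'' and
``traced'' are all different. Both are on $\Gr(k)$ for an arbitrary field $k$.

\begin{example}
For $B=k[z]$ with $z$ grouplike of degree $1$, the monad $T_B$ discards the components
of negative degree. Its fusion operators are the surjections
$(A\ox X_{\ge 0})_{\ge 0}\to A_{\ge 0}\ox X_{\ge 0}$. They fail to be injective when $A$
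and $X$ are non-zero and concentrated in degrees $-1$ and $1$.
\end{example}

\begin{example}
Let $k[a,b,c,d]$ be the bialgebra of polynomial functions on the matrices
$\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$. Each homogeneous component
of the ideal $(c)$ is a coideal, so
\[
B=k[a,b,c,d]/(ca,\,cb,\,c^2,\,cd)
\]
is a bialgebra as in Section~\ref{sec:graded}. Map it to the Hopf algebra
$H=k[a^{\pm 1},b,d^{\pm 1}]$ of functions on invertible upper triangular matrices. This
map is injective on $B_n$ for $n\ne 1$.

In degree $1$, the comodules are the modules over the algebra of $2\times 2$ matrices,
and an $H$-colinear map $g$ is one commuting with the matrix units $e_{11}$, $e_{12}$
and $e_{22}$. Such a map also commutes with $e_{21}$:
\[
g\,e_{21}=e_{22}\,g\,e_{21}=e_{21}e_{12}\,g\,e_{21}=e_{21}\,g\,e_{11}=e_{21}\,g \ .
\]
So $T_B$ is traced, by Lemma~\ref{lem:hopfimage}.

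Now take $A$ and $X$ to be $k$ in degree $1$. The fusion operator
$B_2^{\vee}\ox B_1^{\vee}\to B_1^{\vee}\ox B_1^{\vee}$ takes $r\ox s$ to
$\sum r'\ox r''s$, where $\sum r'\ox r''$ is the composite of $r$ with the
multiplication $B_1\ox B_1\to B_2$. Since $cB_1=0$, evaluation of the first tensor
factor at $c$ kills the image. Thus this fusion operator is not an epimorphism.
\end{example}

On ungraded vector spaces the three conditions coincide. A linear symmetric bimonad on
finite-dimensional vector spaces has the form $R\ox-$ for a finite-dimensional
cocommutative bialgebra $R$.

\begin{corollary}
For a finite-dimensional cocommutative bialgebra $R$ over a field, the monad $T=R\ox-$
on finite-dimensional vector spaces is traced if and only if it is Hopf.
\end{corollary}
\begin{proof}
A Hopf monad is traced by Corollary~\ref{cor:epi}. Suppose $T$ is traced. Let $X$ be a
non-zero finite-dimensional $R$-module, put $L=\det X$, and let $\chi$ be the character
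by which $R$ acts on $L$. Then $h_{A,L}$ is identified with $\theta\ox 1_A$, where
$\theta$ is the algebra endomorphism $r\mapsto\sum r_{(1)}\chi(r_{(2)})$ of $R$.

For $N$ large, $R$ is the direct sum of the subalgebra $R'=\operatorname{im}\theta^N$
and the ideal $J=\ker\theta^N$. The section $g : R/J\to R$ with image $R'$ is
$R'$-linear, which says that $g\ox 1_{L^{\ox N}}$ is $R$-linear. Taking the trace, $g$
is $R$-linear. So $R'$ is a left ideal containing $1$. It follows that $\theta$, and
with it $h_{A,L}$, is invertible.

Let $q : TA\ox X\to C$ be the cokernel of the module morphism $h_{A,X}$. With $c$ as in
\eqref{eq:c}, consider the module morphism
\[
q'=(q\ox 1)(1\ox c) : TA\ox L\longrightarrow C\ox\Lambda^{n-1}X \ .
\]
By (h1) we have $q(\eta_A\ox 1)=0$, so $q'(\eta_A\ox 1)=0$, and hence $q'h_{A,L}=0$.
Thus $q'=0$, and \eqref{eq:c} gives $q=0$. So $h_{A,X}$ is a surjection between spaces
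of the same finite dimension, and is invertible.
\end{proof}

\end{document}
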